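\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\def\ef{\mathbb{F}}
\def\pz{\mathbb{P}}
\def\para#1{\medskip\noindent{\bf #1}~}

\title{Primitive coordinates for semifield planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In each dimension, all but finitely many semifield planes of odd order are
coordinatized by a semifield that is both left and right primitive.
\end{abstract}

\section{Introduction}

A finite {\em presemifield} $(F,+,*)$ is a finite distributive algebra without
zero divisors, and a {\em semifield} is a presemifield with an identity element.
We say that $F$ has {\em dimension $n$ over} $K=\ef_q$ if $F=K^n$ and $*$ is
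$K$-bilinear. By a theorem of Albert \cite{Albert}, the semifields that
coordinatize a given projective plane form one isotopy class. Constructions such
as those in \cite{BK} produce many planes in composite dimensions, and
\cite{NZ} shows that new ones occur even in prime dimensions over arbitrarily
large fields. With no classification in sight, one would like to know which
properties of finite fields hold for all of them.

The first property to test is that the multiplicative group is cyclic.
A semifield is {\em left primitive} if, for some $w$, the powers
$w,\ w*w,\ w*(w*w),\dots$ exhaust $F\setminus\{0\}$. {\em Right primitive} is
defined symmetrically. Wene \cite{Wene} conjectured that finite semifields are
primitive. Exceptions of orders $32$ and $64$ were found in \cite{Rua04,HR}.
Recently R\'ua and Combarro \cite{RC} found planes of order $256$ for which
{\em no} coordinatizing semifield is primitive on either side. Positive results
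are known in dimensions $3$ and $4$ \cite{Rua04,GS,Rua15}, and in prime
dimensions over large fields by a theorem of Gow and Sheekey \cite{GS}.
We know of none in arbitrary dimension.

For nonzero $a,b\in F$ let $F_{a,b}$ be the semifield with product
\begin{equation}\label{isotope}
(x*b)\circ(a*y)=x*y .
\end{equation}
Up to isomorphism, these are all of the semifields isotopic to $F$.

\begin{Theorem}\label{main}
For each $n\ge2$ there is a constant $c$ with the following property. If $q>c$
is odd and $F$ is any presemifield of dimension $n$ over $\ef_q$, then $F_{a,b}$
is both left and right primitive for all but at most $cq^{2n-1}$ of the pairs
$(a,b)$.
\end{Theorem}

\begin{Corollary}\label{planes}
For each $n$, only finitely many semifield planes of odd order and of dimension
$n$ over the center fail to be coordinatized by a left and right primitive
semifield.
\end{Corollary}

Behind these is a statistical law obeyed by every semifield of odd order. Write
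$L_x(y)=x*y$. The form $\det L_x$ has $r$ absolutely irreducible factors, all of
the same degree $d=n/r$ (Lemma~\ref{det}). The law says that the left
multiplications of almost every isotope factor in the same way as random
$d\times d$ matrices over $\ef_{q^r}$. For a partition
$\mu=(\mu_1,\dots,\mu_l)$ of $d$, let $z_\mu$ be the order of the centralizer in
$S_d$ of a permutation of cycle type $\mu$.

\begin{Theorem}\label{law}
For each $n\ge2$ there is a constant $c$ with the following property. Let $F$ be
a presemifield of dimension $n$ over $\ef_q$, with $q$ odd. For all but at most
$cq^{n-1}$ elements $a\in F$, and for every partition $\mu$ of $d$, the number
of $x\in F$ for which the characteristic polynomial of $L_xL_a^{-1}$ is a product
of distinct irreducible polynomials of degrees $r\mu_1,\dots,r\mu_l$ differs
from $q^n/z_\mu$ by at most $cq^{n-1/2}$.
\end{Theorem}

Section~\ref{basic} collects the facts we need about $\det L_x$. That it factors
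is the starting point of Menichetti \cite{Men} and of \cite{GS}; in prime
dimension the factors are linear. Factors of higher degree call for a monodromy
argument. We use the classical one for linear sections of curves (see
\cite{BH}, and \cite{Entin} for its use in counting over finite fields). That
argument can fail in characteristic $p\le d$, where a curve may have a flex at
every point. The new step, in Section~\ref{tangents}, shows that the absence of
zero divisors rules this out in every odd characteristic.
Sections~\ref{monodromy} and~\ref{counting} complete the proofs.

These results fall short of the most one could hope for. They concern planes:
unlike \cite{GS}, we do not prove that {\em every} isotope is primitive. We do
not treat even order, and our constants are not explicit. Nor do the results
bear on the scarcity of commutative semifields, which motivates \cite{BK}.

\section{Basic considerations}\label{basic}

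Throughout, $K=\ef_q$ has odd characteristic $p$, $k$ is its algebraic closure,
$K_m\subset k$ is its extension of degree $m$, and $F=K^n$ with $n\ge2$.

\subsection{Isotopes}

The semifield (\ref{isotope}) has identity element $a*b$. Its left
multiplications are the maps $L_xL_a^{-1}$, $x\in F$. In particular they do not
depend on $b$.

\begin{Lemma}\label{singer}
If the characteristic polynomial of some $L_xL_a^{-1}$ has a root that generates
$K_n^*$, then $F_{a,b}$ is left primitive for every $b\ne0$.
\end{Lemma}

\begin{proof}
The polynomial is irreducible. Hence $F$ can be identified with $K_n$ so that
$T=L_xL_a^{-1}$ is multiplication by the root. Then $T$ is transitive on the
nonzero vectors. The left powers of $x*b$ are the vectors $T^i(a*b)$, $i\ge1$.
\end{proof}

We will pass from irreducible to primitive polynomials, as in \cite{GS}, by means
of the following result of Davenport and Carlitz \cite{Dav,Car}.

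\begin{Theorem}\label{DC}
For each $n$ there is a $q_0$ such that, if $q>q_0$ and $K(\theta)=K_n$, then
$\theta+\kappa$ generates $K_n^*$ for some $\kappa\in K$.
\end{Theorem}

\subsection{The determinant}

Let $f=\det L_x\in K[x_1,\dots,x_n]$. This is a form of degree $n$ whose only
zero in $K^n$ is $0$. Put
$$J=(x_1^p,\dots,x_n^p)\subset k[x_1,\dots,x_n].$$
The ideal $J$ contains the $p$th power of every linear form, so it is unchanged
by linear changes of coordinates.

\begin{Lemma}\label{det}
{\rm(i)} Over $k$, the form $f$ is a product of pairwise nonproportional
irreducible forms $h_0,\dots,h_{r-1}$ of the same degree $d$. They can be
numbered so that the Frobenius map of $k/K$ sends $h_i$ to a scalar multiple of
$h_{i+1}$ $($subscripts mod $r)$.

{\rm(ii)} $h_i^{p-1}\notin J$ for each $i$.
\end{Lemma}

\begin{proof}
(i) By Chevalley's theorem, a factor of $f$ over $K$ of degree less than $n$
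would have a nonzero zero in $K^n$. So $f$ is irreducible over the perfect field
$K$, and its factors over $k$ are distinct and conjugate.

(ii) We have $\sum_{x\in K^n}f(x)^{q-1}=q^n-1\ne0$. A monomial has nonzero sum
over $K^n$ only if all of its exponents are positive multiples of $q-1$. Since
$f^{q-1}$ has degree $n(q-1)$, it must involve $(x_1\cdots x_n)^{q-1}$. If
$h_i^{p-1}$ were in $J$, then $h_i^{(p-1)q/p}$ would be in
$(x_1^q,\dots,x_n^q)$. So would its multiple $f^{q-1}$, a contradiction.
\end{proof}

The calculation in (ii) is the one in Warning's proof of Chevalley's theorem.
The conclusion is Fedder's condition for $F$-purity \cite{Fedder}.

\section{Tangent lines}\label{tangents}

\begin{Lemma}\label{finite}
Let $h$ be a form with $h^{p-1}\notin J$. Up to scalars, there are at most $n$
nonzero linear forms $\ell$ such that $h\in(\ell)+J$.
\end{Lemma}

\begin{proof}
We work in $k[x_1,\dots,x_n]/J$, which has as a basis the monomials with all
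exponents less than $p$. Choose a maximal linearly independent set of such forms
$\ell$, and take them to be $x_1,\dots,x_s$. Every monomial of $h$ is divisible by
each of these, so $h=x_1\cdots x_s\,g$ for some $g$. Obtain $g_0$ from $g$ by
setting $x_1=\dots=x_s=0$. Then
$$0\ne h^{p-1}=(x_1\cdots x_s)^{p-1}g_0^{p-1},$$
so that $g_0\ne0$.

Suppose that $\ell=\sum_{i\le s}c_ix_i$ also divides $h$ and has two nonzero
coefficients, say $c_1$ and $c_2$. Since $\ell^p=0$ we have $\ell^{p-1}h=0$.
Taking the terms of lowest degree in $x_1,\dots,x_s$ gives
$\ell^{p-1}x_1\cdots x_s\,g_0=0$. On the other hand, the coefficient of
$x_1^{p-1}x_2^2x_3\cdots x_s$ in this product is $-c_1^{p-2}c_2g_0$, and this
monomial is nonzero because $p>2$. The contradiction shows that $\ell$ is a
multiple of some $x_i$.
\end{proof}

Call a line a {\em simple tangent} of a hypersurface at a smooth point $P$ if
their intersection multiplicity at $P$ is exactly $2$.

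\begin{Proposition}\label{simple}
Let $h$ be an irreducible form of degree $d\ge2$ with $h^{p-1}\notin J$, and let
$X\subset\pz^{n-1}$ be the hypersurface $h=0$. Then a general plane section of
$X$ is an irreducible curve that has a simple tangent.
\end{Proposition}

\begin{proof}
Note that $n\ge3$. Choose affine coordinates $y_1,\dots,y_{n-2},z$ such that
$k(X)$ is separable algebraic over $k(y_1,\dots,y_{n-2})$. Extend the derivations
$\partial_i=\partial/\partial y_i$ to $k(X)$. An element killed by all of them is
a $p$th power.

{\em We claim that $\partial_i\partial_jz\ne0$ for some $i,j$.} Otherwise the
functions $\partial_iz$ and $z-\sum_iy_i\partial_iz$ are killed by every
$\partial_j$, and hence
$$z=b_0^p+\sum_iy_ib_i^p\qquad\mbox{for some } b_i\in k(X).$$
Let $P$ be a smooth affine point of $X$ at which all $b_i$ are regular, and put
$$\ell_P=z-b_0(P)^p-\sum_iy_ib_i(P)^p .$$
This is an affine linear function vanishing at $P$. On $X$ it equals
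$$(b_0-b_0(P))^p+\sum_iy_i(b_i-b_i(P))^p .$$
Let $\mathfrak m$ be the maximal ideal of the local ring of $\pz^{n-1}$ at $P$,
and let $\mathfrak m^{[p]}$ be generated by the $p$th powers of its elements.
We have just seen that $\ell_P\equiv uh\pmod{\mathfrak m^{[p]}}$ for some $u$.
Since $\ell_P\notin\mathfrak m^2$, the element $u$ is a unit. Consequently
$h\in(\ell_P)+\mathfrak m^{[p]}$.

Choose homogeneous coordinates in which $P=(0,\dots,0,1)$ and the hyperplane
$\ell_P=0$ is $x_1=0$. The last inclusion says that every monomial of $h$ is
divisible by $x_1$ or by one of $x_2^p,\dots,x_{n-1}^p$. Thus $h\in(x_1)+J$.
By Lemma~\ref{finite}, only finitely many hyperplanes $\ell_P=0$ occur. They
contain a dense subset of $X$, so $d=1$. This proves the claim.

As $p$ is odd, the quadratic form $\frac12\sum_{i,j}(\partial_i\partial_jz)(P)v_iv_j$
is therefore nonzero for general $P$. Hence $X$ has a simple tangent. The flags
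consisting of a smooth point of $X$, a tangent line there, and a plane through
that line form an irreducible variety, which dominates the variety of planes.
The flags whose line is a simple tangent, and whose plane is transversal to $X$
at the point, form a nonempty open subset. So a general plane section has a
simple tangent. It is irreducible by Bertini's theorem.
\end{proof}

The next lemma is the usual biduality theorem for plane curves; we include its
short proof.

\begin{Lemma}\label{bidual}
Let $C$ be an irreducible plane curve that has a simple tangent, and let $C^*$ be
its dual curve. Then a general tangent line touches $C$ at only one point, $C$ is
determined by $C^*$, and $C^*$ is not a line.
\end{Lemma}

\begin{proof}
Use affine coordinates $y,z$ with $y$ separating. The hypothesis means that
$z''\ne0$. The tangent line at $(y,z)$ has slope $\alpha=z'$ and intercept
$\beta=z-yz'$. Then $d\alpha=z''dy\ne0$ and $d\beta=-y\,d\alpha$. So $\alpha$ is
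a separating element of $k(C^*)=k(\alpha,\beta)$, and
$$y=-d\beta/d\alpha,\qquad z=\alpha y+\beta .$$
These formulas recover the point of contact as a rational function on $C^*$,
defined in terms of $C^*$ alone. If $C^*$ were a line, this function would be
constant.
\end{proof}

\section{The monodromy group}\label{monodromy}

For $a,x\in k^n$ with $f(a)\ne0$ put
$$H_i(t)=h_i(ta-x)/h_i(a).$$
Each $H_i$ is monic of degree $d$, and $\prod_iH_i$ is the characteristic
polynomial of $L_xL_a^{-1}$. Let $\Omega_a\subset k^n$ be the open set of all $x$
for which this polynomial has $n$ distinct roots. Let $W_a$ be the variety of
points $x\in\Omega_a$ together with an ordering of the roots of each $H_i$. Then
$W_a\to\Omega_a$ is an \'etale cover, on whose fibers the group $S_d^{\,r}$ acts
regularly.

\begin{Proposition}\label{irreducible}
There is a constant $c=c(n)$ such that $W_a$ is nonempty and irreducible for all
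$a\in k^n$ outside a hypersurface of degree at most $c$.
\end{Proposition}

\begin{proof}
If $d=1$, the linear forms $h_i/h_i(a)$ are distinct and $W_a=\Omega_a$ is a
nonempty open subset of $k^n$. So assume that $d\ge2$.

Let $\Pi\subset\pz^{n-1}$ be a general plane. It meets the hypersurfaces $h_i=0$
in distinct irreducible curves $C_i$ of degree $d$. Each has a simple tangent, by
Lemma~\ref{det}(ii) and Proposition~\ref{simple}. Let $C=\bigcup_iC_i$. Let
$\Lambda$ be the open set of lines of $\Pi$ that meet $C$ in $n$ distinct points.
Let $\widetilde\Lambda\to\Lambda$ be the cover obtained by ordering the points on
each $C_i$, and let $G\le S_d^{\,r}$ be its monodromy group.

{\em We claim that $G=S_d^{\,r}$.} The triples consisting of a line in $\Lambda$
and two distinct points of $C_i$ on it form an open subset of $C_i\times C_i$,
which is irreducible. Hence $G$ is $2$-transitive on the $d$ points coming from
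$C_i$.

Next consider a general tangent line of $C_i$. It is a simple tangent. By
Lemma~\ref{bidual} it touches $C_i$ only once, it is not tangent to any other
$C_j$, and it passes through no singular point of $C$. So it meets $C$ in one
double point and $n-2$ simple points. Project $C$ from a point of this line that
is not on $C$. Over this line the projection is tamely ramified with index $2$ at
the double point, and is unramified at the other points. The inertia group is
therefore generated by a transposition in the $i$th factor of $S_d^{\,r}$. By
$2$-transitivity, its $G$-conjugates are all of the transpositions in that
factor. This proves the claim, and so $\widetilde\Lambda$ is irreducible.

The lines through a point $a$ of $\Pi$ form a line in the dual plane. By
Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jou}, for general $a\in\Pi$ the part of
$\widetilde\Lambda$ over this pencil is irreducible. The roots of $H_i$
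correspond to the points of $C_i$ on the line joining $a$ and $x$. So the
restriction of $W_a$ to the vectors $x$ belonging to $\Pi$ is the pullback of
this irreducible cover under a smooth surjection with connected fibers. That
restriction is connected, and hence so is $W_a$. Being smooth, $W_a$ is
irreducible. Letting $\Pi$ vary, we obtain a dense set of such $a$ in $k^n$.

Finally, for fixed $n$ and $d$, the $W_a$ are fibers of a single morphism of
schemes of finite type over $\mathbb Z$, whose base parametrizes the
coefficients of the $h_i$ and the vector $a$. The points of the base with
geometrically irreducible fiber form a constructible set
\cite[9.7.7]{EGA}. Hence, for fixed $h_i$, the remaining vectors $a$ form a
constructible set described by equations whose number and degrees are bounded in
terms of $n$. This set is not dense, so it lies on a hypersurface of bounded
degree.
\end{proof}

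\section{Counting}\label{counting}

\begin{proof}[Proof of Theorem~\ref{law}]
The hypersurface in Proposition~\ref{irreducible} contains at most $cq^{n-1}$
points of $K^n$. Fix a nonzero $a\in K^n$ outside it.

If $x\in K^n$, then $H_0\in K_r[t]$ and the $H_i$ are its conjugates over $K$.
If also $x\in\Omega_a$, then these conjugates are pairwise coprime. In that case
an irreducible factor of $H_0$ of degree $m$ over $K_r$ gives rise to an
irreducible factor of the characteristic polynomial of degree $rm$ over $K$.
Thus we must count the $x\in\Omega_a\cap K^n$ for which $H_0$ has factorization
type $\mu$ over $K_r$.

For $1\le j\le l$ choose a basis $\{\omega_{js}\}$ of $K_{r\mu_j}$ over $K$.
Introduce $n$ variables $u_{js}$, and put
$$\theta_{jm}=\sum_s\omega_{js}^{q^m}u_{js}\qquad(0\le m<r\mu_j).$$
These are $n$ linearly independent linear forms. Let $W'$ be the variety of all
$(x,u)$ such that $x\in\Omega_a$ and
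$$H_i(t)=\prod_j\ \prod_{m\equiv i\ ({\rm mod}\ r)}(t-\theta_{jm})
\qquad\mbox{for } 0\le i<r .$$
Over $k$, the variety $W'$ is isomorphic to $W_a$. So it is absolutely
irreducible of dimension $n$. The Frobenius map permutes the defining equations,
so $W'$ is defined over $K$. Its equations and inequation have degrees bounded in
terms of $n$. By the Lang--Weil estimate \cite{LW},
$$|W'(K)|=q^n+O(q^{n-1/2}),$$
where the implied constant depends only on $n$.

A point of $W'(K)$ is a vector $x\in\Omega_a\cap K^n$ together with elements
$\theta_{j0}\in K_{r\mu_j}$ whose conjugates over $K_r$, taken together, list the
roots of $H_0$ once each. Such elements exist precisely when $H_0$ has type
$\mu$. They are then obtained by matching the irreducible factors of $H_0$ with
the parts of $\mu$ and picking one root of each factor. This can be done in
$z_\mu$ ways.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{planes}]
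Let $q$ be large, and let $a$ not be one of the exceptions in Theorem~\ref{law}.
Taking $\mu=(d)$, we find an $x$ such that $L_xL_a^{-1}$ has an irreducible
characteristic polynomial. Let $\theta$ be a root, and choose $\kappa\in K$ as in
Theorem~\ref{DC}. Since
$$L_{x+\kappa a}L_a^{-1}=L_xL_a^{-1}+\kappa ,$$
Lemma~\ref{singer} shows that $F_{a,b}$ is left primitive for every $b\ne0$.

Applying this to the opposite product $y*x$ shows that, for all but $O(q^{n-1})$
elements $b$, the semifield $F_{a,b}$ is right primitive for every $a\ne0$. This
proves the theorem. For large $q$ some pair $(a,b)$ avoids both exceptional
sets, and there are only finitely many planes of each order. The corollary
follows.
\end{proof}

\para{The exceptional isotopes.}
The exceptions in Theorem~\ref{law} cannot be removed. Let $r\ge2$, let $\alpha$
be a nonsquare in $K_r$, and consider the matrices
$$\begin{pmatrix}z&\alpha w^q\\ w&z\end{pmatrix},\qquad z,w\in K_r .$$
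Since $w^{q+1}$ is a square, the nonzero ones are invertible. They are the left
multiplications of a presemifield of dimension $2r$ over $K$, a Knuth derivative
of a Dickson semifield. The factors of $f$ are the conjugates of the rank three
quadratic form $z^2-\alpha w^{q+1}$, so $d=2$. When $L_a$ is the identity matrix,
$H_0=(t-z)^2-\alpha w^{q+1}$ is irreducible over $K_r$ whenever $w\ne0$. So the
type $(1,1)$ never occurs for this $a$, although it accounts for about half of
all $x$ for most $a$.

We do not know whether the exceptions in Theorem~\ref{main} can be removed for
large $q$. In characteristic $2$, both Lemma~\ref{finite} and the proof of
Lemma~\ref{bidual} break down, and we do not know whether the planes of
\cite{RC} belong to an infinite family of the same dimension.

\end{document}
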